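\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{La}[Thm]{Lemma}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}

\title[Additive nets of conics]{Additive nets of conics and the symplectic semifield spreads of $\PG(5,q^t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A net of conics over a finite field has rank three if none of its members is singular. If the net is only required to be closed under addition, one obtains the symplectic semifield spreads of five-dimensional projective space, or equivalently the commutative semifields of dimension three over a subfield of the middle nucleus. In odd characteristic, the $\bF_q$-linear examples over $\bF_{q^t}$ had been classified only for $t=1$, by Menichetti, and for $t=2$ and large $q$, by Marino and Pepe. We classify them for every $t$ and every odd $q>162t^4$. They are the field, Albert's commutative twisted field and, when $t$ is even, one further known example. In particular, we determine all symplectic semifield spreads of $\PG(5,p^t)$ for every prime $p>162t^4$. The proof attaches to an additive net a family of ordinary nets of conics, and studies how their Jacobian cubics can move.
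\end{abstract}

\maketitle

\section{Introduction}

A {\em net of conics} in $\PG(2,r)$ is a three-dimensional space of ternary quadratic forms over $\bF_r$, that is, a plane in the space $\PG(5,r)$ of the Veronese surface. It has {\em rank one} if it contains a repeated line, and {\em rank three} if it contains no singular conic. Nets over $\mathbb{R}$ and $\mathbb{C}$ were classified by Wall~\cite{Wall}. For odd $r$, Lavrauw, Popiel and Sheekey classified the nets of rank one~\cite{LPS1} and computed their line-orbit distributions and stabilisers~\cite{LPS2}.

The nets of rank three are the ones that give rise to projective planes, and for this purpose linearity over $\bF_r$ is not needed. An {\em additive net of rank three} in $\PG(2,r)$, $r$ odd, is an additive group $\cW$ of $r^3$ ternary quadratic forms over $\bF_r$ whose non-zero members are all non-singular. Two such nets are {\em equivalent} if one is obtained from the other by a linear change of variables and multiplication by a non-zero constant. The graphs of the symmetric matrices in $\cW$, together with one further plane, form a symplectic semifield spread of $\PG(5,r)$. Every such spread arises in this way, and these spreads correspond to the commutative semifields of order $r^3$ whose middle nucleus contains $\bF_r$; see \cite{Kantor,LMPT}.

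Suppose that $r=q^t$ and that $\cW$ is $\bF_q$-linear. The case $t=1$ is covered by Menichetti's theorem on three-dimensional division algebras~\cite{Men}. For $t=2$ there is a further example, found by Lunardon, Marino, Polverino and Trombetti~\cite{LMPT} (see also Budaghyan and Helleseth~\cite{BH}), and Marino and Pepe~\cite{MP} proved that there are no others if $q^2>2\cdot 3^8$. In even characteristic, Pepe~\cite{Pepe} showed that only the Desarguesian spread occurs if $q>2\cdot 3^{4t}$. The analogous problem for binary forms is the classification of semifield flocks, which Ball, Blokhuis and Lavrauw~\cite{BBL} carried out for $q$ large compared with $t$. To our knowledge, the ternary problem with $q$ odd was open for every $t\ge 3$.

The purpose of this paper is to solve it for all $t$ when $q$ is large. Identify $\bF_r^3$ with $\bF_{r^3}$, and let $\Tr$ and $\mathrm{N}$ be the trace and norm to $\bF_r$. Every ternary quadratic form can be written uniquely as
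\begin{equation}\label{eq:form}
\Tr(ax^2+bx^{r+1}),\qquad a,b\in\bF_{r^3}.
\end{equation}

\begin{Thm}\label{thm:main}
Let $q$ be an odd prime power with $q>162t^4$, and let $r=q^t$. Every $\bF_q$-linear additive net of rank three in $\PG(2,r)$ is equivalent to exactly one of the nets in Table~\ref{tab:main}. The net $\cW_3$ occurs if and only if $t$ is even.
\end{Thm}

\begin{table}[!h]
\begin{tabular}{llll}
\toprule
Net & Conditions in \eqref{eq:form} & Semifield & Size of the class\\
\midrule
$\cW_1$ & $b=0$ & field & $n_r$\\
$\cW_2$ & $a=0$ & twisted field & $n_r$\\
$\cW_3$ & $a^{s^3}=a$, $b^{s^3}=-b$, where $r=s^2$ & that of \cite{LMPT} & $(s^3+1)n_r$\\
\bottomrule
\end{tabular}
\caption{Additive nets of rank three. Here $n_r=\frac13r^3(r^2-1)(r-1)$.}
\label{tab:main}
\end{table}

\begin{Cor}\label{cor:semifields}
Let $q>162t^4$ be odd. A commutative semifield of order $q^{3t}$ whose middle nucleus contains $\bF_{q^t}$ and whose centre contains $\bF_q$ is isotopic to a field, to a commutative twisted field, or to the semifield associated with $\cW_3$.
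\end{Cor}

An additive group is linear over the prime field, so in large characteristic no hypothesis on the centre is needed.

\begin{Cor}\label{cor:spreads}
Let $p>162t^4$ be prime. Up to equivalence, $\PG(5,p^t)$ has exactly two symplectic semifield spreads if $t$ is odd, and exactly three if $t$ is even.
\end{Cor}

Without commutativity, a large centre does not force such a short list. K\"olsch, Santonastaso and Zhou~\cite{KSZ} have constructed superpolynomially many semifields of dimension two over a nucleus, with any prescribed centre of odd order.

As in \cite{BBL,MP,Pepe}, we begin by showing that a certain polynomial without rational zeros is reducible. This is the only place where the bound on $q$ is used, and we make no claim for smaller $q$. The polynomial is cubic in each of $t$ vector variables. Fixing all but one of them produces the Jacobian of an ordinary net of conics, which must be of one of five types (Section~\ref{s:prelim}). In Section~\ref{s:pairs} we determine how this net can depend on a second variable. In Section~\ref{s:patterns} we exclude all but one factorisation pattern, and the remaining pattern is treated in Section~\ref{s:final}.

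\section{Preliminaries}\label{s:prelim}

Throughout, $\cW$ is as in Theorem~\ref{thm:main}. Enlarging $q$ and decreasing $t$ preserves the hypothesis, so we assume that $\bF_q$ is the largest subfield of $\bF_r$ over which $\cW$ is linear. We use three published results.
\begin{itemize}
\item {\em Chevalley's theorem}: a form over a finite field whose degree is positive and less than its number of variables has a non-trivial zero.
\item An absolutely irreducible polynomial of degree $d$ over $\bF_q$ has a zero over $\bF_q$ if $q>2d^4$ \cite[Theorem~5.4]{CM}. By dehomogenising, an absolutely irreducible form of degree $d\ge2$ then has a non-trivial zero.
\item {\em The Lang--Nishimura lemma} \cite[Theorem~3.6.11]{Poonen}: if an integral variety with a smooth rational point admits a rational map to a projective variety, then the latter has a rational point.
\end{itemize}

Let $k$ be the algebraic closure of $\bF_q$. We call the elements of $\bZ_t$ {\em sites}. For each site $a$, let $V_a=k^3$, and let $\cQ_a$ be the space of quadratic forms on $V_a$, identified with symmetric matrices. It is dual to $\Sym^2V_a$ via $\langle S,xy\rangle=S(x,y)$. We identify a line with a linear form defining it. For a point $O$, we write $\cQ(O)$ for the three-dimensional space of forms singular at $O$.

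Let $\phi$ be the map that raises coordinates to the $q$th power and moves site $a$ to site $a+1$. The vectors of $\bigoplus V_a$ fixed by $\phi$ are the tuples $(x^{q^a})_a$ with $x\in\bF_r^3$, and we call them {\em rational}. Let $U\le\bigoplus\cQ_a$ be the span of the tuples $(S^{q^a})_a$ with $S\in\cW$, powers being taken entrywise. It has dimension $3t$, as does $U^\perp\le\bigoplus\Sym^2V_a$. The {\em Jacobian} $J(x)$ of $U$ is the determinant of
\begin{equation}\label{eq:map}
U\to\textstyle\bigoplus V_a^*,\qquad S\mapsto (S_ax_a)_a .
\end{equation}
It is a cubic form in each $x_a$, and we scale it so that $\phi J=J$. For rational $x\neq0$, the map \eqref{eq:map} is the scalar extension of the bijection $\cW\to\bF_r^3$, $S\mapsto Sx$. Hence {\em $J$ has no non-trivial rational zero}.

If $J(x)=0$, there is a non-zero $S\in U$ with $S_ax_a=0$ for all $a$, called a {\em kernel element} at $x$. Dually, there is a non-zero $y$ with $(x_ay_a)_a\in U^\perp$, called a {\em partner} of $x$. At a smooth point of $J=0$, both are unique up to scalars.

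A {\em general} point of a variety is a point, over an extension of $k$, that is generic with respect to all previous choices. Since $q$ is odd, the algebraic functions that we differentiate will be separable, and $\delta$ will denote a derivative.

For a set $B$ of sites, choose general $x_c$ for $c\notin B$, and put
\[
U[B]=\{(S_b)_{b\in B}: S\in U,\ S_cx_c=0\text{ for }c\notin B\}.
\]
(This is a tangential projection in the sense of Terracini.) Since $J\ne0$, this space has dimension $3|B|$, and
\[
U[B]^\perp=\{(\eta_b)_{b\in B}:\eta\in U^\perp,\ \eta_c\in x_cV_c\text{ for }c\notin B\}.
\]
In both formulae the lift ($S$ or $\eta$) is unique. Up to a scalar, the Jacobian of $U[B]$ is obtained from $J$ by substituting the chosen $x_c$. In particular, $\cN_a:=U[\{a\}]$ is an ordinary net of conics, which depends on the $x_c$ with $c\ne a$.

Write $J=J_0J_1\cdots J_{\kappa-1}$ with each {\em factor} $J_i$ irreducible over $k$. Let $X_i$ be the hypersurface $J_i=0$, and let $A_i$ be the set of sites that $J_i$ involves. Put $g=\gcd(\kappa,t)$, $H=g\bZ_t$ and $h=|H|=t/g$. Unless stated otherwise, {\em coset} means coset of $H$.

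\begin{La}\label{la:patterns}
The factors are distinct and may be numbered so that $J_{i+1}=\phi J_i$. One of the following patterns occurs.
\begin{itemize}
\item[(a)] $\kappa=3g$ and $3\nmid h$; $J_0$ is multilinear and $A_0$ is a coset.
\item[(b)] $\kappa=g$; $J_0$ is multilinear and $A_0$ is a union of three cosets.
\item[(c)] $\kappa=g$; $A_0$ is a union of two cosets, and $J_0$ is linear at the sites of one and quadratic at the sites of the other.
\end{itemize}
\end{La}

\begin{Prf}
On the rational vectors, $J$ is a form over $\bF_q$ of degree $3t$ in $3t$ variables. It is irreducible over $\bF_q$ by Chevalley's theorem, which gives the first assertion. Let $e_a$ be the degree of $J_0$ in $x_a$. This function of $a$ has period $\kappa$, and hence period $g$, so
\[
3=\sum_{i=0}^{\kappa-1}e_{-i}=\frac{\kappa}{g}\,(e_0+\dots+e_{g-1}).
\]
The only possibility not listed is that $\kappa=g$ and that $J_0$ is cubic at the sites of a single coset. Then $J_0$ is an absolutely irreducible form of degree $3h$ on the $\bF_{q^g}$-space $\bF_r^3$. As $q^g>2(3h)^4$, it has a non-trivial zero, a contradiction.
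\end{Prf}

Thus the Jacobian cubic of $\cN_a$ contains a line. The next lemma uses the summation from the proof of the Chevalley--Warning theorem, and the coefficient that appears is essentially the Hasse invariant. The labels in Table~\ref{tab:nets} follow \cite{Wall}, but we give a proof that is valid in every odd characteristic.

\begin{table}[!h]
\begin{tabular}{llll}
\toprule
Type & Basis & Jacobian & Components\\
\midrule
$\tC$ & $w^2,\ u^2+2vw,\ v^2+2uw$ & $w(uv-w^2)$ & I, conic\\
$\tD$ & $u^2,\ v^2,\ w^2+2uv$ & $uvw$ & I, I, III\\
$\tE$ & $u^2,\ v^2,\ w^2$ & $uvw$ & I, I, I\\
$\tD^*$ & $uw,\ vw,\ uv+w^2$ & $w(uv-w^2)$ & II, conic\\
$\tE^*$ & $uw,\ vw,\ uv$ & $uvw$ & II, II, II\\
\bottomrule
\end{tabular}
\caption{The possible nets $\cN_a$. A line of the Jacobian has kind I if its square is in the net, kind II if it joins two base points, and kind III otherwise.}
\label{tab:nets}
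\end{table}

\begin{La}\label{la:types}
The nets $\cN_a$ all have the same type, and it is one of those in Table~\ref{tab:nets}.
\end{La}

\begin{Prf}
The nets are permuted by $\phi$, so it suffices to consider one of them. The sum of $J^{q-1}$ over all rational vectors is $-1$. The sum of $\prod_a(\xi^{q^a})^{m_a}$ over $\xi\in\bF_r$ vanishes unless $\sum m_aq^a$ is a positive multiple of $r-1$. This requires $\sum m_a\ge t(q-1)$, with equality only if every $m_a$ is $q-1$. Since $J^{q-1}$ has degree $3t(q-1)$, it must contain the product of the $(q-1)$th powers of all $3t$ variables. Hence, if $C(u,v,w)$ is the Jacobian of $\cN_a$, then $C^{q-1}\notin(u^q,v^q,w^q)$. This condition does not depend on the coordinates.

Let $w=0$ be a line of $C$. If the residual conic did not meet it in two distinct points, we could arrange that $C\in w\langle u^2,uw,vw,w^2\rangle$. Giving $u,v,w$ the weights $1,-3,2$, every monomial of $C$ would have positive weight, so $(uvw)^{q-1}$ would not occur in $C^{q-1}$. Thus there are two distinct points of intersection. Let $\rho$ be the dimension of the restriction of the net to $w=0$. If $\rho=0$ then $C=w^3$, which is excluded.

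Let $\rho=1$. The net cannot contain $w^2$ and a second multiple of $w$, for then $w^2\mid C$. So it is $\langle uw,vw,f(u,v)+cw^2\rangle$, with Jacobian $w(f-cw^2)$. We may take $f=uv$, and obtain $\tD^*$ or $\tE^*$.

Let $\rho=2$, so that the net contains a unique conic $w\ell$. A pencil of binary forms contains at most two squares, so $w\ell$ must be singular at a general point of $w=0$. Hence $\ell=w$. The Jacobian of the restricted pencil has distinct roots, so the pencil is $\langle u^2,v^2\rangle$. Completing squares gives $\langle w^2,u^2+2\lambda vw,v^2+2\mu uw\rangle$. This has type $\tC$, $\tD$ or $\tE$ according as none, one or both of $\lambda,\mu$ vanish.

Let $\rho=3$. For each linear form $m(u,v)$, the member restricting to $m^2$ is singular at $m=w=0$. It is therefore $m^2+2\theta(m)mw$ modulo $w^2$, with $\theta$ linear. After the substitution $m\mapsto m-\theta(m)w$, the net is $\langle u^2+c_1w^2,v^2+c_2w^2,uv+c_3w^2\rangle$, with Jacobian $w(c_2u^2-2c_3uv+c_1v^2)$. We may take $c_1=c_2=0\neq c_3$, and obtain $\tD$.
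\end{Prf}

The following facts can be read off from the table.
\begin{itemize}
\item[(N1)] In type $\tC$, the kernel elements along the conic trace out the discriminant curve of the net, which is an irreducible cubic. In type $\tD$, the kernel elements along $w=0$ trace out a smooth conic through $u^2$ and $v^2$.
\item[(N2)] In types $\tC$, $\tD$ and $\tE$, every pencil of singular members is spanned by two squares.
\item[(N3)] Types $\tD^*$ and $\tE^*$ contain no squares. At $(\lambda,\mu,0)$, the kernel element is $w(\lambda v-\mu u)$ and the partner is $(\lambda,-\mu,0)$. At a point $(\lambda,\mu,\nu)$ of the conic in type $\tD^*$, the partner is $(\lambda,\mu,-\nu)$. The products of these points of the conic with their partners span $\cN^\perp$, which is a net of type $\tD$.
\item[(N4)] In types $\tE$ and $\tE^*$, the kernel elements at general points of the three lines span $\cN$, and the products of these points with their partners span $\cN^\perp$.
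\end{itemize}

Let $x$ be a general point of $X_i$, and let $a\in A_i$. The $x_c$ with $c\ne a$ are then general, and $x_a$ is a general point of a component of the Jacobian of $\cN_a$. The $a$-components of the kernel element and partner of $x$ are those of $x_a$ in $\cN_a$. If the component is a line, we denote it by $\ell_a$ and call its kind the {\em kind of $J_i$ at $a$}. A {\em node} at $a$ is a singular point of the Jacobian of $\cN_a$.

Suppose that $J_i$ is linear in $x_a$, and let $b\in A_i\setminus\{a\}$. Since $J_i$ is irreducible, $\ell_a$ moves when $x_b$ varies. If it always passes through one point, we call this point the {\em centre} $O_{ab}$ of $J_i$. It is determined by $J_i$, so it depends only on the sites in $A_i\setminus\{a,b\}$. A {\em vertex} of $J_i$ at $a$ is a constant point $O$ such that $J_i$ vanishes identically for $x_a=O$.

Finally, $J_i$ is {\em ruled over} $B\subseteq A_i$ if, for general $x\in X_i$, the lines $\ell_a$ with $a\in B$ are defined and $X_i$ contains $\prod_{a\in B}\ell_a\times\{(x_c)_{c\notin B}\}$. This holds if $J_i$ has kind I at every site of $B$, because the kernel element at $x$ is then a kernel element on the whole product. A multilinear factor is ruled over $\{a,b\}$ if and only if it has rank two as a bilinear form in $(x_a,x_b)$. This is equivalent to the existence of $O_{ab}$, and also to that of $O_{ba}$.

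\section{Pairs of sites}\label{s:pairs}

In this section we work in $U[\{a,b\}]$ for two sites $a$ and $b$. We rename the sites $1$ and $2$, and write $U$ for this six-dimensional space. Let $\pi_1,\pi_2$ be the projections, and put $U_1=U\cap\cQ_1$ and $U_2=U\cap\cQ_2$. Then $U_1\le\cN_1$ and $\dim\pi_1U=6-\dim U_2$, and symmetrically. An object at one site is {\em fixed} if it does not depend on the variable at the other site. A line belonging to a factor that involves both sites is not fixed.

\begin{La}\label{la:squares}
If a space of ternary quadratic forms of dimension at most $4$ contains the squares of an infinite irreducible family of lines, then these lines pass through a point $O$ and the space contains $\cQ(O)$. In particular, if $\dim U_2\ge2$ and a line of kind I at site $1$ is not fixed, then it passes through a fixed point $O$, and $\cN_1$ contains a pencil of conics singular at $O$.
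\end{La}

\begin{Prf}
In the dual plane the family lies on two independent conics, so it is a line. For the second assertion, apply this to $\pi_1U$, which contains $\cN_1$.
\end{Prf}

\begin{La}\label{la:C}
Type $\tC$ does not occur.
\end{La}

\begin{Prf}
Otherwise the pattern is (c), and we choose the sites so that $J_0$ is linear at $1$ and quadratic at $2$. For general $x_1$, lifting to $U$ and applying $\pi_1$ gives a linear map
\begin{equation}\label{eq:sigma}
\sigma:\cN_2\to\cQ(x_1).
\end{equation}
The condition that $\sigma(S)$ has rank at most one is a quadratic equation in $S$. Since $J_0$ has kind I at site $1$, it holds on the irreducible cubic in (N1), and hence identically. So $\sigma$ has rank one and $\dim U_2\ge2$. Now Lemma~\ref{la:squares} contradicts (N2).
\end{Prf}

\begin{La}\label{la:D}
Suppose that the type is $\tD$, that the factors are multilinear, and that $J_0$ has kind I at site $1$ and kind III at site $2$. Then the intersection of the two lines of kind I at site $1$ is fixed.
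\end{La}

\begin{Prf}
Consider \eqref{eq:sigma} again. The quadratic equation now holds on the smooth conic in (N1). If it holds identically then $\dim U_2\ge2$, and the result follows from Lemma~\ref{la:squares} and (N2).

Otherwise the equation defines that conic, so $\sigma$ is bijective. It maps the squares $u^2,v^2\in\cN_2$ to squares of lines through $x_1$. If the factors containing $u$ and $v$ both involved site $1$, then they would have kind I there, as does $J_0$. This is impossible in type $\tD$, so we may assume that $u$ is fixed. Let $M=\{S\in U:S_2\in\langle u^2\rangle\}$. Then $\pi_1M$ contains the square of a line through a general point, so it has dimension at least $3$. On the other hand, $U_1$ is a hyperplane of $M$, and $\dim U_1\le2$ because $\cN_1$ is not fixed. Hence $\pi_1M=\cQ(O)$ for some $O$, and $U_1$ is a pencil of singular members of $\cN_1$. By (N2), both lines of kind I at site $1$ are fixed, a contradiction.
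\end{Prf}

\begin{La}\label{la:II}
Suppose that the type is $\tD^*$ or $\tE^*$, and let $\ell_1$ be a line at site $1$ belonging to a factor $J_i$ that involves site $2$. Then one of the two base points on $\ell_1$, say $Q$, satisfies $(Q^2,0)\in U^\perp$. In particular, $Q$ is fixed.
\end{La}

\begin{Prf}
Let $P,Q$ be the base points on $\ell_1$. There are $y^P,y^Q\in V_2$ with $(P^2,x_2y^P)$ and $(Q^2,x_2y^Q)$ in $U^\perp$. Let $S^P,S^Q\in U$ lift the members of $\cN_1$ singular at $P$ and $Q$. Differentiating with respect to $x_2$ gives
\[
(2P\,\delta P,\ \delta x_2\,y^P+x_2\,\delta y^P)\in U^\perp.
\]
Pairing this with $S^P$ shows that $S^P_2y^P=0$. Similarly, $S^Q_2y^Q=0$. By (N3), at a general point $x_1=\lambda P+\mu Q$ of $\ell_1$, the kernel element $S$ lies in $\langle S^P,S^Q\rangle$, and the partner is given by
\[
y_1=\lambda P-\mu Q,\qquad y_2=\lambda^2y^P-\mu^2y^Q .
\]

We claim that $x_2,y^P,y^Q$ are linearly dependent. We may assume that $y^P$ and $y^Q$ span a line $m$. By (N3), $y_2$ is a general point of the component through $x_2$ of the Jacobian of $\cN_2$. So $(x_1,y_2)$ is also a general point of $X_i$, with partner $(y_1,x_2)$, and its line at site $1$ is $\langle x_1,y_1\rangle=\ell_1$. Letting $\lambda,\mu$ vary, we obtain $\ell_1\times m\subseteq X_i$. Thus $m$ is the component through $y_2$ of the Jacobian of $\cN_2$, and so it contains $x_2$. This proves the claim.

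If neither $y^P$ nor $y^Q$ were a multiple of $x_2$, then $S_2^P$ and $S_2^Q$ would be singular along the same line. Then $S_2$ would be a square, contrary to (N3). So we may assume that $y^Q=\gamma x_2$. If $\gamma\ne0$, the second components of $(Q^2,\gamma x_2^2)$ and its derivatives span $x_2V_2$. Their first components then span $\cN_1^\perp$ and lie in $QV_1$, which is absurd because $P^2\in\cN_1^\perp$. Hence $\gamma=0$.
\end{Prf}

\begin{La}\label{la:star}
Type $\tD^*$ does not occur. In type $\tE^*$, there is no pair of sites such that every factor involving the first also involves the second; in particular, $h=1$.
\end{La}

\begin{Prf}
Suppose that such a pair exists in type $\tE^*$. By Lemma~\ref{la:II}, each side of the Jacobian triangle at site $1$ contains exactly one fixed node. This is impossible, since there are three sides and each node lies on two.

In type $\tD^*$, let $J_0$ be linear at site $1$ and quadratic at site $2$, and keep the notation of the previous proof. Since $Q$ is fixed, $P$ is not. Choose a general $x_1$, and let $x_2$ move on the conic of $\cN_2$. The line $\ell_1=\langle Q,x_1\rangle$ does not change. Define a linear map $\tau:\cN_2^\perp\to V_1$ by the condition $(x_1\tau(\eta),\eta)\in U^\perp$. By (N3), its image is spanned by the partners $y_1$, so it lies in $\ell_1$. The kernel of $\tau$ lies in $U^\perp$, so
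\[
\dim\pi_1(U^\perp)\le 3+\operatorname{rank}\tau\le5.
\]
As $P^2\in\pi_1(U^\perp)$, the point $P$ lies on a fixed curve. This curve does not contain $\ell_1$, so $P$ does not change as $x_2$ moves on the conic. Nor does $y_1$, which is the harmonic conjugate of $x_1$ with respect to $P$ and $Q$. Hence $\tau$ has rank one and $\dim\pi_1(U^\perp)\le4$.

By the dual of Lemma~\ref{la:squares}, $P$ moves on a fixed line $n$, and $\cN_1^\perp$ contains a pencil inside $\Sym^2n$. By (N2) and (N3), this pencil is $\langle P^2,Q^2\rangle$. Thus $\ell_1=n$ is fixed, a contradiction.
\end{Prf}

\begin{La}\label{la:E}
Suppose that the type is $\tE$ or $\tE^*$, that the factors are multilinear, and that exactly $j$ of them involve both sites. These have centres $O_1,\dots,O_j$ at site $1$ and $O_1',\dots,O_j'$ at site $2$, and the following hold.
\begin{itemize}
\item[(i)] If $j=1$, then $O_1$ or $O_1'$ is a node.
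\item[(ii)] If $j=2$ and $O_1\ne O_2$, then $O_1$ lies on the fixed line of the Jacobian at site $1$, or $O_2'$ lies on the fixed line at site $2$.
\item[(iii)] If $j=3$, then the type is $\tE$, and $O_i=O_l$ if and only if $O_i'=O_l'$. If the three centres are distinct, there are coordinates $z_0,z_1,z_2$ and $z_0',z_1',z_2'$ in which
\begin{equation}\label{eq:normal}
U=\langle (z_i^2,z_i'^2),\ (z_iz_l,-z_i'z_l') : i\ne l\rangle .
\end{equation}
The centres are then the coordinate points, and the factors are $z_iz_l'+z_lz_i'$.
\end{itemize}
\end{La}

\begin{Prf}
In type $\tE^*$, the centres exist and are nodes by Lemma~\ref{la:II}, and $j\ne3$ by Lemma~\ref{la:star}. This gives everything, because a fixed point on a moving line is its centre.

Assume that the type is $\tE$. The centres exist because the factors are ruled. The space $N_i=U\cap(\cQ(O_i)\oplus\cQ(O_i'))$ contains the kernel elements of the $i$th factor, so it projects onto $\cQ(O_i)$ and onto $\cQ(O_i')$. We need two observations, which also hold with the sites interchanged.
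\begin{itemize}
\item[($*$)] If $\dim U_2\le1$ and $n$ is a fixed line of the Jacobian at site $1$, then $(n^2,0)\in U$.
\item[($**$)] If $j\ge2$ and $O_1=O_2$, then $O_1'=O_2'$.
\end{itemize}

{\em Proof of} ($*$). The space $\{S\in U:S_1\in\langle n^2\rangle\}$ has dimension at most $2$, and for general $x_2$ it has a non-zero member with $S_2x_2=0$. The singular points of the conics in a pencil do not cover the plane, so $\pi_2$ is not injective on this space.

{\em Proof of} ($**$). Suppose that $O_1'\ne O_2'$. The two projections of $N_1+N_2$ then have dimensions $3$ and $5$, so $U_2$ is a pencil in $\cN_2$. Since at most one line at site $2$ is fixed, (N2) shows that $U_2$ has only finitely many singular members. One of them lies in the span of the squares of the first two moving lines. Being fixed, it is neither of these squares, so its singular point is the intersection of the two lines. This intersection is therefore fixed, and $O_1'=O_2'$ after all.

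(i) If $O_1$ lies on neither fixed line, then the squares of these lines are independent modulo $\cQ(O_1)$, so $\dim U_2\le1$. By ($*$), $\dim U_1\ge2$, and so $\dim\pi_2U\le4$. The same count at site $2$ shows that $O_1'$ lies on a fixed line.

(ii) By ($**$), $O_1'\neq O_2'$. So both projections of $U$ have dimension at least $5$, and ($*$) applies at both sites. Hence $\dim U_2=1$ and
\[
\pi_1U=\cQ(O_1)+\cQ(O_2)=\{S:S(O_1,O_2)=0\}.
\]
The fixed line $n$ at site $1$ therefore contains $O_1$ or $O_2$. In the second case $(n^2,0)\in N_2$, so $\dim N_2\ge4$. Then $\cN_2$ contains a pencil singular at $O_2'$, and $O_2'$ is a node by (N2). As $O_1'\ne O_2'$, it lies on the fixed line.

(iii) In view of ($**$), we may assume that the centres are distinct at both sites. The spaces $\cQ(O_i)$ span $\cQ_1$, because a non-zero element of $\Sym^2V_1$ cannot have three distinct linear factors. The same holds at site $2$, so $U$ is the graph of an isomorphism $\Lambda:\cQ_1\to\cQ_2$. It takes squares in $\cQ(O_i)$ to squares in $\cQ(O_i')$. On $\cQ(O_i)$ it is therefore induced by a linear map $\lambda_i$ on the linear forms vanishing at $O_i$, which is unique up to sign. However, $\Lambda$ itself is not induced by a linear map $\lambda$. Otherwise $(\ell^2,\lambda(\ell)^2)$ would be a kernel element at any given point for suitable $\ell$, and $J$ would vanish identically.

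Suppose that the $O_i$ lie on a line $z$. Choose the signs so that $\lambda_i(z)=z'$ for all $i$. The identity $\Lambda(z\ell)=z'\lambda_i(\ell)$ then shows that the $\lambda_i$ are restrictions of one linear map, a contradiction. So the centres form a triangle at each site, and there are coordinates with $\Lambda(z_i^2)=z_i'^2$ and $\Lambda(z_iz_l)=\pm z_i'z_l'$. By changing the signs of the $z_i'$ we can make the three signs equal, and they cannot all be positive.
\end{Prf}

\section{Factorisation patterns}\label{s:patterns}

We now return to the original meaning of $U$ and exclude patterns (b) and (c). The contradictions will come from the fact that two lines in a plane meet.

\begin{La}\label{la:lines}
Let $d\mid t$, let $B$ be a coset of $d\bZ_t$, and let $f$ be a non-trivial $\phi^d$-invariant product of factors. Suppose that each of these factors is ruled over $B$ and involves a site outside $B$, and that $f$ has degree at most one at each site outside $B$. Then there are no points $v_a$ $(a\in B)$, permuted by $\phi^d$ and depending rationally on $(x_b)_{b\in B\setminus\{a\}}$ alone, such that $v_a\in\ell_a$ for each of these factors.
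\end{La}

\begin{Prf}
Suppose that such points exist. Let $x_B=(x_a)_{a\in B}$ be general, and put $\Pi=\prod_{a\in B}\langle x_a,v_a\rangle$. By ruledness, for each $z\in\Pi$ the form $f(z,\cdot)$ vanishes on every component of $f(x_B,\cdot)=0$. The form $f(x_B,\cdot)$ is multilinear, hence square-free, so $f(z,\cdot)$ is a scalar multiple of it.

Take a second general point $x_B'$. The forms $f(x_B,\cdot)$ and $f(x_B',\cdot)$ are not proportional, because each factor involves sites both inside and outside $B$. The products $\Pi$ and $\Pi'$ meet in a unique point $z$, and so $f(z,\cdot)=0$. Thus $(x_B,x_B')\mapsto z$ is a rational map to the projective variety $\{z:f(z,\cdot)=0\}$. It commutes with $\phi^d$, so it is defined over $\bF_{q^d}$ for the rational structure given by $\phi^d$. By the Lang--Nishimura lemma, the variety has a point fixed by $\phi^d$. This point is $(x^{q^a})_{a\in B}$ for some non-zero $x\in\bF_r^3$, and it gives a rational zero of $J$.
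\end{Prf}

\begin{La}\label{la:c}
Pattern (c) does not occur.
\end{La}

\begin{Prf}
Let $B$ be the coset on which $J_0$ is quadratic, and let $c\in B$. By Lemmas~\ref{la:C} and~\ref{la:star}, $J_0$ defines a pair of lines at $c$. Let $v_c$ be their intersection. For $a\in A_0\setminus B$, varying $x_a$ gives a linear system of singular conics, which has no fixed component because $J_0$ is irreducible. Differentiating the equation $Sv=0$ gives $\delta S(v,v)=0$, so the singular point of a general member is one of the finitely many base points. Hence $v_c$ does not depend on $x_a$, and so it depends only on the sites in $B$.

The two lines are conjugate over the function field of the other sites, so they have the same kind. If this is kind I, then $J_0$ is ruled over $B$. Otherwise the type is $\tE^*$, so $|B|=1$ and ruledness is trivial. This contradicts Lemma~\ref{la:lines} with $d=g$ and $f=J_0$.
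\end{Prf}

\begin{La}\label{la:vertex}
Suppose that the type is $\tE$, and that three multilinear factors involve the same set $A$ of sites, where $|A|\ge2$, and are permuted cyclically by a power of $\phi$. Then $U[\{a,b\}]$ has the form \eqref{eq:normal} for all distinct $a,b\in A$, and each of the three factors has a vertex at some site.
\end{La}

\begin{Prf}
Call the factors $f_0,f_1,f_2$. For $i\ne l$, write $a\sim_{il}b$ if $a=b$ or if $f_i$ and $f_l$ have different centres $O_{ab}$. Restrict $f_l$ to the product $\prod_{a\in A}\ell_a$ through a general point of $f_i=0$. By Lemma~\ref{la:E}(iii), distinct sites $a$ and $b$ satisfy $a\sim_{il}b$ if and only if this restriction has rank two in $(x_a,x_b)$, that is, if and only if $a$ and $b$ belong to the same irreducible factor of the restriction. Hence $\sim_{il}$ is an equivalence relation.

The three lines at a site are not concurrent, so a pair of sites is separated by at most one of the three relations. If one relation had more than one class, the other two would join every pair that it separates, and would therefore have only one class each. The cyclic symmetry rules this out. So the three centres are distinct for every pair, and the first assertion follows from Lemma~\ref{la:E}(iii).

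From now on, centres are those of $f_0$. We claim that for distinct $a,b,c\in A$,
\begin{itemize}
\item[($\dagger$)] if $O_{ca}\ne O_{cb}$ then $O_{ab}=O_{ac}$.
\end{itemize}

{\em Proof of} ($\dagger$). Work in $U[\{a,b,c\}]$. For general $x_c$, write $U[\{a,b\}]$ as in \eqref{eq:normal}, with $f_0$ proportional to $z_1z_2'+z_2z_1'$. Then $O_{ab}$ and $O_{ba}$ are the basis vectors $e$ and $e'$ dual to $z_0$ and $z_0'$. There is an element
\[
\eta=(e^2,-e'^2,x_cy)\in U[\{a,b,c\}]^\perp,
\]
which depends only on $x_c$. Let $S$ be the kernel element at a general point $(x_a,x_b,x_c)$ of $f_0=0$, and differentiate it along this hypersurface; here $\delta x_c$ is arbitrary. Since $\delta S_a$ and $\delta S_b$ vanish on $\ell_a$ and $\ell_b$,
\[
0=\langle\delta S,\eta\rangle=\delta S_c(x_c,y)=-S_c(\delta x_c,y).
\]
Hence $y\in\ell_c$. As $O_{ca}\ne O_{cb}$, the point $O_{ca}$ is a non-constant function of $x_b$. So $\ell_c=\langle x_c,O_{ca}\rangle$ varies with $(x_a,x_b)$, and $y$ must be a multiple of $x_c$.

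Differentiating $\eta$ now shows that $(e\,\delta e,-e'\delta e')\in U[\{a,b\}]^\perp$. By \eqref{eq:normal}, this gives $z_i(\delta e)=-z_i'(\delta e')$ for $i=1,2$. If $x_c$ moves along $\ell_c$, then the lines $\ell_a=\alpha z_1+\beta z_2$ and $\ell_b=\alpha z_1'-\beta z_2'$ do not change, and they continue to contain $e$ and $e'$. In that direction, therefore, $\alpha z_1(\delta e)\pm\beta z_2(\delta e)=0$ for both signs. Since $\alpha\beta\ne0$, we have $\delta e\in\langle e\rangle$. The lines $\ell_c$ span $V_c$, so this holds in every direction. Differentiating $f_0(e,\cdot,x_c)=0$ now gives $f_0(e,\cdot,\cdot)=0$, which proves ($\dagger$).

For each $c\in A$, partition $A\setminus\{c\}$ by putting $a$ and $b$ in the same class if $O_{ca}=O_{cb}$. Choose $c$ and a class $C$ with $|C|$ as small as possible, and let $a\in C$. By ($\dagger$), in the partition belonging to $a$, the class of $c$ contains $A\setminus C$. Any other class would be a proper subset of $C$, so there is none. Thus the points $O_{ab}$ with $b\ne a$ all coincide. Since $O_{ab}$ does not depend on $x_b$, this point is constant, and it is a vertex.
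\end{Prf}

\begin{La}\label{la:b}
Pattern (b) does not occur.
\end{La}

\begin{Prf}
Identify the cosets with the elements of $\bZ_g$. Then $A_i$ corresponds to $\Delta+i$ for a set $\Delta$ of size three. Let $v$ be the node at a site $a$ between the lines of $J_i$ and $J_l$. Lemma~\ref{la:lines} excludes the following two situations, provided that the factors concerned are ruled over $B$.
\begin{itemize}
\item[(1)] $v$ depends only on the coset $B$ containing $a$. (Take $d=g$ and $f=J_i$.)
\item[(2)] $i-l$ has order two, and $v$ depends only on $B=A_i\cap A_l$, which is a coset of $(g/2)\bZ_t$. (Take $d=g/2$ and $f=J_iJ_l$.)
\end{itemize}

Suppose first that the type is $\tD$. Then $J_0$ has kind I on two cosets, say $0$ and $\alpha$, and kind III on the third. At site $0$, the lines of kind I belong to $J_0$ and $J_{-\alpha}$. By Lemma~\ref{la:D}, their intersection $v$ does not depend on the sites where either factor has kind III. It is therefore a centre of both factors, and it depends only on the cosets in $\{0,\alpha\}\cap\{-\alpha,0\}$. Both factors have kind I there, so (1) or (2) gives a contradiction.

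The type is therefore $\tE$ or $\tE^*$. The ruledness required in (1) and (2) is now automatic: in type $\tE^*$ we have $|B|\le2$, and centres exist by Lemma~\ref{la:E}. If $\Delta$ is a coset of a subgroup of $\bZ_g$, then the type is $\tE$ by Lemma~\ref{la:star}, and $J_0$ has a vertex by Lemma~\ref{la:vertex}. A vertex at a given site is unique, so it is fixed by $\phi^t$, and it gives a rational zero of $J$. We may therefore assume that the sets $A_i$ are distinct.

Suppose that $v$ is a centre of $J_i$. It then depends only on $A_i$. It is thus independent of some site of $A_l$, so it is also a centre of $J_l$, and it depends only on $A_i\cap A_l$. By (1) and (2), we conclude that
\begin{itemize}
\item[(3)] if $v$ is a centre of $J_i$ or $J_l$, then $i-l$ does not have order two, and it occurs twice as a difference of elements of $\Delta$.
\end{itemize}

If $\Delta$ is not an arithmetic progression, then no difference is as in (3), and some difference occurs only once. Two sites with this difference have exactly one factor in common, and Lemma~\ref{la:E}(i) contradicts (3).

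So we may take $\Delta=\{0,\alpha,2\alpha\}$, where $\alpha$ has order at least $4$. Let $a$ lie in the coset $0$ and $b$ in the coset $\alpha$. The factors common to $a$ and $b$ are $J_0$ and $J_{-\alpha}$. The remaining factor is $J_{-2\alpha}$ at $a$ and $J_\alpha$ at $b$. The difference $2\alpha$ is not as in (3). Hence the centre $O_{ab}$ of $J_0$ is not on the line of $J_{-2\alpha}$, and the centre $O_{ba}$ of $J_{-\alpha}$ is not on the line of $J_\alpha$. By Lemma~\ref{la:E}(ii), $J_0$ and $J_{-\alpha}$ have the same centre $O_{ab}$, which is their node at $a$. This node depends only on the cosets $0$ and $\alpha$, and it is independent of every $b$ in the coset $\alpha$. This contradicts (1).
\end{Prf}

\section{The classification}\label{s:final}

We now know that the pattern is (a). Each coset carries three factors, which are permuted cyclically by $\phi^g$ and also by $\phi^t$. As $\phi^t$ fixes every site, the three lines at a site have the same kind, so the type is $\tE$ or $\tE^*$.

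\begin{La}\label{la:h}
Either $h=1$, or $h=2$ and $U[A]$ has the form \eqref{eq:normal} for every coset $A$.
\end{La}

\begin{Prf}
Let $h\ge2$. The type is $\tE$ by Lemma~\ref{la:star}, so Lemma~\ref{la:vertex} applies. By symmetry, each of the three factors on $A$ has a vertex at every site of $A$, and these vertices are the centres.

Suppose that $a,b,c\in A$ are distinct. Choose constant coordinates $z_i$ and $z_i'$ dual to the vertices at $a$ and $b$. For general $x_c$, the space $U[\{a,b\}]$ contains a unique element $(z_i^2,\lambda_iz_i'^2)$ for each $i$. This element lies in the span of the kernel elements of each of two factors. The $c$-component of its lift is therefore singular at two vertices and at $x_c$, so it is zero. Hence the $\lambda_i$ do not depend on $x_c$. By \eqref{eq:normal}, they determine the factors up to finitely many choices of sign, so the factors do not involve $c$. This is a contradiction.
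\end{Prf}

\begin{La}\label{la:g}
We have $g=1$, and hence $t\le2$.
\end{La}

\begin{Prf}
We first show that for each coset $A$, the space $U[A]$ does not depend on the $x_c$ with $c\notin A$. If $h=1$, this holds because a net of type $\tE$, or of type $\tE^*$, is determined by its Jacobian. If $h=2$, the factors determine the map $\Lambda$ of Lemma~\ref{la:E} up to a scalar $\gamma$, which is a rational function of the $x_c$. The Pl\"ucker coordinates of $U[A]$ are cubic in each $x_c$, and the ratio of two of them is a constant multiple of $\gamma^6$. So $\gamma$ is constant.

Put $K_A=U[A]^\perp$. For general $x$ and each $\eta\in\bigoplus\Sym^2V_a$, there is a unique $y=Y\eta$ such that $\eta+(x_ay_a)_a\in U^\perp$. For cosets $A$ and $B$, write $A\to B$ if $(Y\eta)_B\ne0$ for some $\eta\in K_A$. The description of $U[A]^\perp$ in Section~\ref{s:prelim} shows that $A\not\to A$. We claim that the relation is transitive.

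Suppose that $A\to B\to C$, and let $S$ and $y$ denote the kernel element and partner at a general point of one of the three hypersurfaces $X_i$ belonging to $B$. The space $U[B]$ is the direct sum of the lifts of the $\cN_b$ with $b\in B$, and $K_B$ is that of the lifts of the $\cN_b^\perp$. So by (N4), if the sites outside $B$ are held fixed, the elements $S$ span the lift of $U[B]$, and the elements $(x_by_b)_{b\in B}$ span $K_B$.

Now $(Y\eta)_B=0$ if and only if $\eta$ is orthogonal to the lift of $U[B]$. Since $A\to B$, we have $S\not\perp K_A$ for one of the three factors. Next, $Y$ maps $(x_by_b)_{b\in B}$ to $(y_c)_{c\notin B}$. Since $B\to C$, we have $y_C\ne0$ for one of the three factors. The map $\phi^g$ preserves every coset and permutes these factors cyclically, so both conclusions hold for all three. Finally, $JY$ is given by the adjugate of the transpose of \eqref{eq:map}. At a general point of $X_i$, it is a non-zero multiple of $\eta\mapsto\langle S,\eta\rangle y$. Hence $A\to C$, as claimed.

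Thus $\to$ is a strict partial order on a finite set, and it is invariant under the transitive group generated by $\phi$. It must be empty. Therefore $K_A\le U^\perp$ for all $A$, and so $U=\bigoplus_AU[A]$. This space is invariant under multiplication by $(\xi^{q^a})_a$ for $\xi\in\bF_{q^g}$, so $\cW$ is $\bF_{q^g}$-linear. By the choice of $q$, we have $g=1$.
\end{Prf}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Up to a non-zero constant, the discriminant of \eqref{eq:form} is
\[
4\mathrm{N}(a)-\Tr(ab^{2r})+\mathrm{N}(b).
\]
So $\cW_1$ and $\cW_2$ have rank three. For $\cW_3$, the first two terms lie in $\bF_s$, while $\mathrm{N}(b)^s=-\mathrm{N}(b)$. The discriminant can therefore vanish only if $b=0$, and then $a=0$. The net $\cW_3$ is linear over $\bF_s$ but not over $\bF_r$. Over $k$, the net $\cW_2$ has base points and $\cW_1$ does not. The three nets are thus inequivalent.

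Conversely, by Lemma~\ref{la:g} we have $t\le2$. There is a distinguished triangle at site $0$, namely the Jacobian if $t=1$ and the triangle of centres if $t=2$. Its sides are permuted cyclically by $\phi^t$. We may therefore identify $\bF_r^3$ with $\bF_{r^3}$ in such a way that the sides are $z_i=x^{r^i}$. If $t=1$, then $U$ is spanned by the $z_i^2$ or by the $z_iz_{i+1}$, and $\cW$ is $\cW_1$ or $\cW_2$.

Let $t=2$, so that $q=s$. The map $\phi^3$ interchanges the sites and fixes each factor, so the corresponding coordinates at site $1$ are $z_i'=\phi^3z_i$. By \eqref{eq:normal}, $U$ is spanned by elements $(z_i^2,\lambda_iz_i'^2)$ and $(z_iz_{i+1},\mu_iz_i'z_{i+1}')$ with
\[
\mu_i^2=\lambda_i\lambda_{i+1}\quad\text{and}\quad\mu_0\mu_1\mu_2=-\lambda_0\lambda_1\lambda_2 .
\]
The first three elements span a $\phi$-invariant subspace, so $\cW$ contains a non-zero form $\Tr(ax^2)$. Since $\bF_{r^3}$ has odd degree over $\bF_r$, we can write $a=c\gamma^2$ with $c\in\bF_r$. Up to equivalence, we may therefore assume that $a=1$, and then every $\lambda_i$ is $1$. The $\mu_i$ are $\pm1$, are conjugate to each other and have product $-1$, so they all equal $-1$. Thus $\cW=\cW_3$.

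Finally, there are $n_r$ triangles of conjugate lines. Each belongs to one net equivalent to $\cW_1$ and one equivalent to $\cW_2$. By the preceding paragraph, it belongs to one net equivalent to $\cW_3$ for each of the $s^3+1$ classes of $a$ in $\bF_{s^6}^*/\bF_{s^3}^*$. This gives the last column of Table~\ref{tab:main}.
\hfill$\Box$\medskip

\noindent\textbf{Proof of Corollaries~\ref{cor:semifields} and~\ref{cor:spreads}.}
View the commutative semifield as a vector space over $\bF_r$, with multiplication $\circ$. For each $\bF_q$-linear functional $m$, we can write $m(x\circ y)=\Tr_{\bF_r/\bF_q}S_m(x,y)$ for a unique symmetric $\bF_r$-bilinear form $S_m$. These forms constitute an $\bF_q$-linear additive net of rank three, and equivalent nets give isotopic semifields. This proves Corollary~\ref{cor:semifields}.

For Corollary~\ref{cor:spreads}, apply Theorem~\ref{thm:main} with $q=p$. The resulting spreads are inequivalent, because $\cW_1$ gives a field, $\cW_2$ gives a proper twisted field with centre $\bF_r$, and $\cW_3$ gives a semifield with centre $\bF_s$; see \cite{LMPT,MP}.
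\hfill$\Box$

\end{document}
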